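\documentclass[11pt,a4paper,leqno]{amsart}
\calclayout
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\newtheorem*{examples}{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HQ}{\mathbb H}
\newcommand{\HP}[1]{\HQ P^{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Imag}{Im}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title[Toric selfdual Einstein orbifolds]
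{Toric selfdual Einstein orbifolds and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Calderbank and Singer that compact
toric selfdual Einstein $4$-orbifolds of positive scalar curvature are, up to
coverings, quaternion K\"ahler quotients of quaternionic projective spaces by
tori. The theorem reduces to the statement that the lengths of certain moment
maps have constant sum, and this follows from the maximum principle.
\end{abstract}
\maketitle

\section*{Introduction}

An Einstein metric on an oriented $4$-orbifold is called selfdual Einstein
(SDE) if the antiselfdual half of its Weyl tensor is zero. Many compact
examples of positive scalar curvature are obtained by applying the quaternion
K\"ahler quotient of K.~Galicki and H.~B.~Lawson~\cite{GL} to a torus acting
on quaternionic projective space; these were studied in detail by
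Boyer--Galicki--Mann--Rees~\cite{BGMR}. Each of them is \emph{toric}: it
carries an effective isometric action of a $2$-torus.

R.~Bielawski~\cite{Bie} proved a converse in the case that the associated
$3$-Sasakian space is a manifold. The general converse is the main theorem of
D.~Calderbank and M.~Singer~\cite{CS}, and our purpose is to prove it more
simply.

\begin{result}\label{thma}
Let $X$ be a compact toric SDE $4$-orbifold of positive scalar curvature, and
put $k=b_2(X)+2$. Then there is a $(k-2)$-torus $H\subset\Symp(k)$ such that
$X$ and the \textup(suitably scaled\textup) quaternion K\"ahler quotient of
$\HP{k-1}$ by $H$ have a common finite Riemannian orbifold cover. No smaller
$k$ has this property.
\end{result}

The proof in~\cite{CS} starts from two classifications: that of torus actions
by Orlik--Raymond and Haefliger--Salem, and that of local toric SDE metrics, in
terms of an eigenfunction $F$ on the hyperbolic plane, by
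Calderbank--Pedersen~\cite{CP}. It finds the boundary values of $F$ by
expanding the metric at the edges and corners of the orbit space, recovers $F$
from a Poisson formula, and appeals to~\cite{CP} again to recognize the
quotient. Related later classifications use twistor theory (Wright~\cite{Wri},
for conformal structures) or boundary analysis of the explicit local metric
(Araneda--Lucietti--Rallabhandi~\cite{ALR}, for negative scalar curvature).
The proof below needs no classification theorem, asymptotic expansion or
integral formula. Apart from textbook results, it quotes only the quotient
construction itself.

To describe it, write the torus as $G=\g/2\pi\Lambda$, let $K_u$ be the Killing
field of $u\in\g$, and set
\begin{equation*}
\mu_u=2(\nabla K_u)^-,\qquad h_u=|\mu_u|.
\end{equation*}
Here $(\cdot)^-$ is the antiselfdual part of a skew endomorphism, and
orthogonal complex structures have length $1$. Thus $\mu$ is the moment map
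of~\cite{GL}, normalized so that it does not change when the metric is scaled.
On a quotient of $\HP{k-1}$, the generators $u_j$ of the coordinate circles
have $h_{u_j}=2|q_j|^2$, where $q\in\HQ^k$ is a unit vector. Hence
\begin{equation}\label{sum}
h_{u_1}+\cdots+h_{u_k}=2.
\end{equation}
We shall prove that such an identity holds on $X$, and that it determines the
metric.

\begin{proof}[Proof of Theorem~\ref{thma}]
The propositions quoted here are proved in sections 1--3. Let $X_0\subset X$
be the open set on which the orbits are $2$-dimensional, and let
\begin{equation*}
P=\{u\in\g: h_u\leq1\text{ everywhere on }X\}.
\end{equation*}
This set is evidently convex and symmetric about $0$. By
Proposition~\ref{polygon}, it is a polygon with $2k$ sides and with vertices in
$\Lambda$. Let $\pm u_1,\ldots,\pm u_k\in\Lambda$ be its edge vectors, and put
$\phi=\sum_jh_{u_j}$.

If $x\notin X_0$, then by Proposition~\ref{boundary} we have $h_u(x)=|m(u)|$
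for a linear form $m$ on $\g$ whose maximum on $P$ is $1$. As we travel once
round the convex polygon $P$, the form $m$ rises from $-1$ to $1$ and falls
back again. Its total variation $2\sum_j|m(u_j)|$ is therefore $4$, which says
that $\phi(x)=2$.

On $X_0$, all the functions $h_u$ satisfy one linear elliptic equation with no
zeroth order term (Proposition~\ref{pde}), and hence so does $\phi$. Suppose
that the maximum or the minimum of $\phi$ on $X$ were different from $2$. The
set where it is attained would be closed, contained in $X_0$, and open by the
strong maximum principle. This is impossible, because $X$ is connected and $G$
has fixed points (Proposition~\ref{polygon}). Thus~\eqref{sum} holds on $X$.

The $u_j$ are pairwise linearly independent lattice vectors, so the kernel of
the map $\R^k\to\g$, $\xi\mapsto\sum_j\xi_ju_j$, is the Lie algebra of a
$(k-2)$-torus $H$ of diagonal matrices in $\Symp(k)$. By
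Proposition~\ref{quotient}, the quotient $Y$ of $\HP{k-1}$ by $H$ is a compact
SDE orbifold which satisfies~\eqref{sum} with the same $u_j$. Moreover, given
$x\in X_0$, there is a point $y\in Y$ with $h_u(y)=h_u(x)$ for all $u$: take
$m(u)=\mu_u(x)$ in that proposition. Scale both metrics to have scalar
curvature $12$. By Proposition~\ref{rigid}, they are then isometric in charts
about $x$ and $y$. By analytic continuation (Proposition~\ref{continue}), $X$
and $Y$ have the same universal cover, and this is a finite cover by Myers'
theorem.

For the last assertion, note that $P$ does not change when we lift the Killing
fields to a finite cover, where they again generate a $2$-torus. Since $P$ has
$2b_2+4$ sides, $b_2$ does not change either. So if $X$ shares a finite cover
with a quotient $Y'$ of $\HP{l-1}$ by an $(l-2)$-torus, then the polygon of
$Y'$ has $2k$ sides. By Proposition~\ref{quotient} it has at most $2l$ sides,
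whence $k\leq l$.
\end{proof}

\begin{rems}
Several ingredients are borrowed. The twistor equation~\eqref{twistor}, the
surface-orthogonality of the orbits and the coordinates $(\rho,\eta)$ of
section 1 are all in~\cite{CP}; we derive the little that we need directly from
the moment maps. (For a description of toric metrics by moment maps in all
dimensions, see Iona\c s~\cite{Ion}.) In the language of~\cite{CP,CS}, $h_u$ is
the ratio of a basic eigenfunction to $F$ (cf.~\cite[\S2.3]{ALR}),
and~\eqref{sum} is the multipole formula for $F$. The advantage of the ratios
is that they are continuous on all of $X$ by their very definition.

The gradient flow argument in section 2 is adapted from the proof of the
convexity theorem of Atiyah and Guillemin--Sternberg~\cite{Ati,GS}, which
Lerman--Tolman~\cite{LT} extended to orbifolds. Battaglia~\cite{Bat} used
$h_u^2$ as a Morse function on quaternion K\"ahler manifolds. Symmetric
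polygons were attached to these orbifolds by Anguelova--Lazaroiu~\cite{AL} and
van~Coevering~\cite{vC}, and the convexity of $P$ corresponds to the
inequalities on isotropy data in~\cite[Theorem~B]{CS}. What appears to be new
is the direct proof of~\eqref{sum}, and its use in place of the local
classification.
\end{rems}

\begin{examples}
On $S^4=\{(z,w,t)\in\C^2\times\R:|z|^2+|w|^2+t^2=1\}$, let $v$ and $v'$ rotate
$z$ and $w$. Then $P$ has vertices $\pm v,\pm v'$, and~\eqref{sum} reads
$(1+t)+(1-t)=2$. On $\C P^2$, $P$ is a hexagon, and in unit homogeneous
coordinates~\eqref{sum} reads $\sum_{j=1}^3(1-|z_j|^2)=2$.
\end{examples}

Section 1 contains the local computations, section 2 the properties of $P$, and
section 3 the facts about quotients and coverings. Orbifolds are connected, and
pointwise calculations take place in uniformizing charts.

\numberwithin{equation}{section}

\section{Moment maps of commuting Killing fields}

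In this section $X$ is a toric SDE orbifold of scalar curvature $12$. We do
not use compactness.

\subsection{Basic identities}

Let $Q$ be the bundle of antiselfdual skew endomorphisms of $TX$. Its fibres
are copies of $\Imag\HQ$, so that $AB=-\ip{A,B}+A\times B$ and
$\ip{AV,BV}=\ip{A,B}|V|^2$ for $A,B\in Q$ and $V\in TX$. A skew endomorphism is
selfdual if and only if it commutes with $Q$, and it is then zero or
invertible. We write $V\wedge W$ for the endomorphism
$\ip{V,\cdot}W-\ip{W,\cdot}V$, so that $2\ip{(V\wedge W)^-,A}=\ip{AV,W}$.

Any Killing field $K$ satisfies $\nabla_V\nabla K=R_{V,K}$, and the SDE
condition says that $(R_{V,K})^-=(K\wedge V)^-$, as on the unit sphere.
Therefore
\begin{equation}\label{twistor}
\ip{\nabla_V\mu_u,A}=\ip{AK_u,V}\qquad\text{for all }A\in Q.
\end{equation}
In particular, wherever $h_u>0$,
\begin{equation}\label{gradh}
\grad h_u=h_u^{-1}\mu_uK_u,\qquad|\grad h_u|=|K_u|.
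\end{equation}

Fix a basis of $\g$, and denote the corresponding objects by $K_1,K_2$,
$\mu_1,\mu_2$ and $h_1,h_2$. Let $\sigma$ be the area of the parallelogram
spanned by $K_1$ and $K_2$, so that $X_0=\{\sigma>0\}$. Since $K_2$ preserves
$\mu_1$, we have $\nabla_{K_2}\mu_1=[\nabla K_2,\mu_1]=\mu_2\times\mu_1$, and
so~\eqref{twistor} gives $\ip{\mu_2\times\mu_1,A}=\ip{AK_1,K_2}$. As $A$ runs
over the unit sphere of $Q$, $AK_1$ runs over the vectors of length $|K_1|$
orthogonal to $K_1$. Maximizing over $A$, we find that
\begin{equation}\label{cross}
|\mu_2\times\mu_1|=\sigma.
\end{equation}
We also see that on $X_0$ we have $\mu_2\times\mu_1=\sigma J$, where $J\in Q$
is a complex structure preserving the tangent planes to the orbits, with
$\ip{JK_1,K_2}=\sigma$. Hence on $X_0$ each $\mu_u$ with $u\neq0$ is nonzero,
is orthogonal to $J$, and so anticommutes with $J$. Finally
$d\sigma=\ip{J,\nabla(\mu_2\times\mu_1)}
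=\ip{\nabla\mu_2,\mu_1J}+\ip{\nabla\mu_1,J\mu_2}$, which by~\eqref{twistor}
means that
\begin{equation}\label{grads}
\grad\sigma=\mu_1JK_2+J\mu_2K_1.
\end{equation}

\begin{prop}\label{pde}
On $X_0$, every $h=h_u$ satisfies $\divg\grad h=2\ip{\grad\log\sigma,\grad h}$.
\end{prop}
\begin{proof}
A change of basis multiplies $\sigma$ by a constant, so we may take $h=h_1$.
Since $Q$ has rank $3$, \eqref{twistor} and~\eqref{gradh} give
\begin{equation*}
\divg(h\grad h)=\divg(\mu_1K_1)=3|K_1|^2+\tr(\mu_1\circ\nabla K_1)
=3|K_1|^2-2h^2,
\end{equation*}
and hence $h\divg\grad h=2(|K_1|^2-h^2)$. On the other hand, by~\eqref{grads},
\begin{equation*}
h\ip{\grad\sigma,\grad h}=h^2\ip{JK_2,K_1}+\ip{J\mu_2,\mu_1}|K_1|^2
=\sigma(|K_1|^2-h^2).\qedhere
\end{equation*}
\end{proof}

\subsection{Recovering the metric}

On $X_0$ we can write $\mu_2=\eta\mu_1-\rho J\mu_1$, where
$\eta=\ip{\mu_1,\mu_2}/h_1^2$ and $\rho=\sigma/h_1^2>0$ are $G$-invariant
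functions. If $u$ has components $(a,b)$, then
\begin{equation}\label{ratio}
h_u=h_1\sqrt{(a+b\eta)^2+b^2\rho^2}.
\end{equation}

\begin{prop}\label{rigid}
Let $X$ and $Y$ be toric SDE orbifolds of scalar curvature $12$, whose tori
have the same Lie algebra $\g$, and which satisfy~\eqref{sum} for the same
$u_1,\ldots,u_k\in\g$. If $x\in X_0$ and $y\in Y$ have $h_u(x)=h_u(y)$ for all
$u\in\g$, then small uniformizing charts about $x$ and $y$ are isometric.
\end{prop}
\begin{proof}
The values $h_u$ at a point determine the inner products of $\mu_1$ and $\mu_2$
there. So by~\eqref{cross}, $y\in Y_0$ and $(\rho,\eta)$ has the same value at
$x$ and $y$. It suffices to complete $(\rho,\eta)$ to a coordinate system in
which the coefficients of the metric are functions of $(\rho,\eta)$ determined
by the $u_j$.

Put $W=K_2-\eta K_1+\rho JK_1$. This is nonzero, because
$\ip{W,JK_1}=\sigma+\rho|K_1|^2>0$. From~\eqref{twistor} and~\eqref{grads},
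\begin{align*}
h_1^2\grad\eta&=\mu_1K_2+\mu_2K_1-2\eta\mu_1K_1=\mu_1W,\\
h_1^2\grad\rho&=\mu_1JK_2+J\mu_2K_1-2\rho\mu_1K_1=\mu_1JW.
\end{align*}
Thus $d\rho$ and $d\eta$ are orthogonal and have the same nonzero length.

Next let $e,Je,e',Je'$ be an orthonormal frame with $e,Je$ tangent to the
orbits. Since the Killing fields commute, the Koszul formula gives
$\ip{\nabla_{K_1}K_u,K_2}=0$, that is, $\ip{\nabla_eK_u,Je}=0$. But
$\ip{\nabla_eK_u,Je}+\ip{\nabla_{e'}K_u,Je'}=\ip{\mu_u,J}=0$, so the $2$-form
$dK_u^\flat$ vanishes on the span of $e',Je'$. The $G$-invariant distribution
orthogonal to the orbits is therefore integrable. Hence there are local
coordinates $(\rho,\eta,\theta_1,\theta_2)$, with
$K_r=\partial/\partial\theta_r$, in which the metric is
\begin{equation*}
\lambda\,(d\rho^2+d\eta^2)+{\textstyle\sum_{r,s}}\,
\gamma_{rs}\,d\theta_r\,d\theta_s,\qquad\gamma_{rs}=\ip{K_r,K_s}.
\end{equation*}

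Now substitute~\eqref{ratio} into~\eqref{sum}. This expresses $h_1$, hence
every $h_u$ and also $\sigma=\rho h_1^2$, as a function of $(\rho,\eta)$
determined by the $u_j$. By~\eqref{gradh},
\begin{equation*}
\lambda\,\gamma(u,u)=\lambda\,|\grad h_u|^2
=(\partial_\rho h_u)^2+(\partial_\eta h_u)^2,
\end{equation*}
so the matrix $\lambda\gamma$ is determined. Then so is $\lambda>0$, since
$\det(\lambda\gamma)=\lambda^2\sigma^2$, and finally so is $\gamma$.
\end{proof}

\section{The polygon of a compact toric SDE orbifold}

From now on $X$ is also compact. We put $\|u\|=\max_Xh_u$, so that
$P=\{u\in\g:\|u\|\leq1\}$.

\subsection{Fixed points and gradient flows}

Let $p$ be a fixed point of $G$. A Killing field is determined by its $1$-jet
at $p$, so $u\mapsto\nabla K_u(p)$ embeds $\g$ as a Cartan subalgebra of
$\mathfrak{so}(4)$. Hence there are a basis $v_p,v_p'$ of $\g$ and normal
coordinates $(z,w)\in\C^2$ on a chart about $p$ in which
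\begin{equation}\label{linear}
K_u(z,w)=(iaz,ibw)\qquad\text{for}\quad u=av_p+bv_p'.
\end{equation}
Replacing $w$ by $\bar w$ and $v_p'$ by $-v_p'$ if necessary, we may suppose
that multiplication by $i$ is antiselfdual. Then
\begin{equation*}
\mu_u(p)=m_p(u)\,i,\qquad\text{where}\quad m_p(u)=a+b.
\end{equation*}
By~\eqref{linear} the fixed points are isolated, hence finite in number. Also
$v_p,v_p'\in\Lambda$, because $\exp2\pi v_p$ and $\exp2\pi v_p'$ act trivially
near $p$, and so on $X$. Let $C_p\subset\g$ be the cone $\{a,b\geq0\}$.

Call $u\in\g$ \emph{generic} if it is not a real multiple of a lattice vector.
It then generates a dense subgroup of $G$, so the zeros of $K_u$ are just the
fixed points. By~\eqref{gradh} these are the only critical points of $h_u$ in
$\{h_u>0\}$. The sets $\{h_u\geq c\}$ are compact, so the upward gradient
trajectory of $h_u$ from any point of $\{h_u>0\}$ converges to a fixed point.

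\begin{prop}\label{morse}
If $u$ is generic, then there is exactly one fixed point $p$ with
$u\in\pm C_p$, and it is the only point at which $h_u$ attains its maximum.
\end{prop}
\begin{proof}
At a fixed point $p$, the numbers $a$, $b$ and $a+b$ are nonzero since $u$ is
generic. By~\eqref{gradh} and~\eqref{linear}, the Hessian of $h_u$ at $p$ has
eigenvalues $-a,-a,-b,-b$, multiplied by the sign of $a+b$. So $p$ is a
nondegenerate local maximum if $u\in\pm C_p$, and otherwise it is a saddle with
$2$-dimensional stable manifold.

Let $N$ be the union of the stable sets of the saddles and the zero sets of the
Killing fields $K_v$, $0\neq v\in\Lambda$. In each chart this is a countable
union of submanifolds of codimension at least $2$, so $X\smallsetminus N$ is
connected and dense. It contains no fixed point, hence no zero of any $K_v$
with $v\neq0$. Thus it lies in $X_0$, where $h_u>0$. It is therefore covered by
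the basins of attraction of the local maxima. These are disjoint nonempty open
sets, so there is only one of them.
\end{proof}

\begin{prop}\label{polygon}
$G$ has $k=b_2(X)+2$ fixed points, and $\|u\|=h_u(p)$ whenever $u\in\pm C_p$.
The set $P$ is a polygon whose sides are the $2k$ segments $\pm[v_p,v_p']$.
\end{prop}
\begin{proof}
As for any torus action with finitely many fixed points, their number is the
Euler characteristic of the underlying space. This is $b_2(X)+2$, since
$b_1=b_3=0$ by Myers' theorem and Poincar\'e duality.

The equality $\|u\|=h_u(p)=|m_p(u)|$ holds for generic $u\in\pm C_p$ by
Proposition~\ref{morse}, and for all $u\in\pm C_p$ by continuity. The closed
cones $\pm C_p$ contain all generic vectors, so they cover $\g$. Hence the
convex set $P$ is a polygon, whose boundary is the union of the segments
$\pm[v_p,v_p']$. These lie on the lines $m_p=\pm1$, and it remains to see that
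the lines are distinct. If $m_p=\pm m_{p'}$, then $h_u(p')=h_u(p)=\|u\|$ for
generic $u\in C_p$, so $p'=p$ by Proposition~\ref{morse}.
\end{proof}

\subsection{Boundary values}

The same flow shows that each point outside $X_0$ determines a supporting line
of $P$.

\begin{prop}\label{boundary}
If $x\notin X_0$, then $h_u(x)=|m(u)|$ for a linear form $m$ on $\g$ with
$\max_Pm=1$.
\end{prop}
\begin{proof}
By~\eqref{cross} the $\mu_u(x)$ lie on a line, so $h_u(x)=|m(u)|$ for some
linear form $m$, and $|m|\leq1$ on $P$ by definition. We must find $v\neq0$
with $h_v(x)=\|v\|$. If $x$ is a fixed point, then $v_x$ will do.

Otherwise, choose nonzero $v,v'\in\g$ with $K_v(x)=0$ and $K_{v'}(x)\neq0$. The
endomorphism $\nabla K_v(x)$ is nonzero, and it has a kernel, since
$\nabla_{K_{v'}}K_v=\nabla_{K_v}K_{v'}=0$ at $x$. So it is not selfdual, and
$m\neq0$. Choose a generic $u$ with $h_u(x)>0$, and follow the gradient
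trajectory of $h_u$ from $x$ to its limit, a fixed point $p$. The flow commutes
with $G$, so $K_v$ vanishes all along the trajectory. This has two
consequences. First, $h_v(x)=h_v(p)$ by~\eqref{twistor}. Second, $p$ is not an
isolated zero of $K_v$, so by~\eqref{linear} $v$ is a multiple of $v_p$ or
$v_p'$, and $h_v(p)=\|v\|$ by Proposition~\ref{polygon}.
\end{proof}

\section{Quotients and coverings}

\subsection{Quaternion K\"ahler quotients}

We regard $\HP{k-1}$ as the quotient of the unit sphere in $\HQ^k$ by right
multiplication by unit quaternions. Its tangent space at $[q]$ is the
quaternionic orthogonal complement $q^\perp$, and its quaternionic structure is
right multiplication by $\Imag\HQ$. Any $(k-2)$-torus $H\subset\Symp(k)$ may be
conjugated into the diagonal torus $T^k$, which acts by
$q_j\mapsto e^{i\xi_j}q_j$. Let $\h\subset\R^k$ be the Lie algebra of $H$, and
put
\begin{equation*}
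m_q(\xi)=2{\textstyle\sum_j}\,\xi_j\,\bar q_j\,i\,q_j\in\Imag\HQ,\qquad
Z=\{[q]\in\HP{k-1}:m_q(\h)=0\}.
\end{equation*}
We use the reduction theorem in the following form.

\begin{thm}\label{reduction}\textup{\cite{GL} (see also~\cite{BGMR})}
Suppose that $H$ acts locally freely on $Z$. Then $Z$ is a submanifold, and the
horizontal spaces, i.e., the orthogonal complements of the $H$-orbits in $Z$,
are quaternionic lines. With the submersion metric, the quaternion K\"ahler
quotient $Y=Z/H$ is an SDE $4$-orbifold of positive scalar curvature, whose
bundle $Q$ is induced by the quaternionic structure of $\HP{k-1}$.
\end{thm}

Let $\g=\R^k/\h$, and let $u_1,\ldots,u_k\in\g$ be the images of the standard
basis vectors. The next facts are essentially known (cf.~\cite{BGMR,CP}), and
are quickly verified.

\begin{prop}\label{quotient}
If the $u_j$ are pairwise linearly independent, then $H$ acts locally freely on
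$Z$. Whenever the action is locally free\textup:
\begin{enumerate}
\item $Y$ is compact, connected and toric, the torus having Lie algebra
$\g$\textup;
\item the functions $u\mapsto h_u(y)$, for $y\in Y$, are exactly the functions
$u\mapsto|m(u)|$, where $m\colon\g\to\Imag\HQ$ is linear and
$\sum_j|m(u_j)|=2$\textup;
\item the polygon of $Y$ has at most $2k$ sides.
\end{enumerate}
\end{prop}
\begin{proof}
Let $S$ be the set of maps $m$ described in (ii). It is a sphere for a norm on
$\R^6$. If $[q]\in Z$ then $m_q$ descends to $\g$, with $|m_q(u_j)|=2|q_j|^2$,
so $m_q\in S$. The Hopf map $q_j\mapsto\bar q_jiq_j$ takes $\HQ$ onto
$\Imag\HQ$, and its fibres are the circle orbits. So each $m\in S$ is equal to
$m_q$ for exactly one $T^k$-orbit of unit vectors $q$. In particular the
compact set $Z$ is nonempty and connected.

The Killing field $K_\xi$ of $\xi\in\R^k$ has horizontal lift
$Dq-\frac12q\,m_q(\xi)$ to the sphere, where $D$ is the diagonal matrix with
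entries $i\xi_j$. If $\xi\in\h$ and $K_\xi$ vanishes at $[q]\in Z$, it follows
that $\xi_jq_j=0$ for all $j$. When the $u_j$ are pairwise independent, the
nonzero map $m_q$ kills at most one of them, so at most one $q_j$ is zero. Then
at most one $\xi_j$ is nonzero, and $\sum_j\xi_ju_j=0$ forces $\xi=0$. This
proves the first assertion.

Differentiating the horizontal lift and projecting to $q^\perp$, we get
\begin{equation*}
\nabla_VK_\xi=(DV)^\perp-\tfrac12V\,m_q(\xi),\qquad V\in q^\perp.
\end{equation*}
Given $u\in\g$ and $[q]\in Z$ over $y\in Y$, choose the representative $\xi$ of
$u$ for which $K_\xi$ is orthogonal to the $H$-orbit at $[q]$. On $Z$, the
horizontal lift of $K_u$ differs from $K_\xi$ by a vertical field which
vanishes at $[q]$, and whose derivative there is consequently vertical. So
$\nabla K_u(y)$ is found by projecting the formula above to the horizontal
space. The first term commutes with $Q$ and the second belongs to $Q$, whence
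$h_u(y)=|m_q(u)|$. This proves (ii). It also shows that $K_u\neq0$ for
$u\neq0$, so that $T^k/H$ acts with finite kernel, completing (i).

By (ii), $\|u\|=\max_{m\in S}|m(u)|$. Projecting $\Imag\HQ$ onto the line
through $m(u)$ does not increase $\sum_j|m(u_j)|$, so we may take the maximum
over real-valued $m$. Thus $\|\cdot\|$ is dual to the norm
$\frac12\sum_j|m(u_j)|$ on $\g^*$. Its unit ball is therefore the Minkowski sum
of the $k$ segments $[-u_j/2,u_j/2]$, which gives (iii).
\end{proof}

\subsection{Analytic continuation}

The last step, which also concludes the proof in~\cite{CS}, is classical for
manifolds~\cite[Ch.~VI, \S6]{KN}. We recall why orbifold singularities do not
affect it.

\begin{prop}\label{continue}
If two compact Einstein orbifolds have a pair of isometric uniformizing charts,
then their universal orbifold covers are isometric.
\end{prop}
\begin{proof}
By compactness there is an $\eps>0$ such that every point of either orbifold is
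represented by the centre of a normal coordinate ball of radius $\eps$ inside
some uniformizing chart. (The ball need not be invariant under the group of the
chart, nor embed in the orbifold.) Einstein metrics are real analytic in normal
coordinates~\cite{DK}. So if $\psi$ is a germ of an isometry between the
centres of two such balls, then $\exp\circ\,d\psi\circ\exp^{-1}$ extends it to
an isometry of the whole balls. The given germ can therefore be continued along
any orbifold path in steps of length $\eps/2$, uniquely up to changes of chart.
By the usual monodromy argument, the result depends only on the orbifold
homotopy class of the path. This defines a local isometry between the universal
covers, and continuation of the inverse germ provides its inverse.
\end{proof}

\end{document}
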